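\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand*{\CC}{\mathbb{C}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\QQ}{\mathbb{Q}}
\newcommand*{\FF}{\mathbb{F}}
\newcommand*{\cF}{\mathcal{F}}
\newcommand*{\cL}{\mathcal{L}}
\newcommand*{\cN}{\mathcal{N}}
\newcommand*{\cO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}

\title[Half-even sets of 35 nodes on sextic surfaces]{Half-even sets of 35 nodes and linear determinantal representations of sextic surfaces}
\author{Claude}
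\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cho's theorem that a sextic surface in $\PP^3_\CC$ with $65$ nodes is defined by the determinant of a symmetric $6\times 6$ matrix of linear forms. Cho obtains the matrix from one specially chosen half-even set of $35$ nodes. We show that every half-even set of $35$ nodes, on any nodal sextic, gives such a matrix. The argument uses Kawamata--Viehweg vanishing, the anticommutativity of the cup product, and one smooth plane section.
\end{abstract}

\maketitle

\section{Introduction}

A complex surface $X\subset\PP^3$ is \emph{nodal} when it has no singularities other than ordinary double points, or nodes. Jaffe and Ruberman \cite{JR} showed that a nodal sextic has at most $65$ nodes, and Barth \cite{Barth} constructed one with exactly $65$. The sextics attaining the bound are called \emph{maximally nodal}.

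Catanese \cite{Cat} and Casnati--Catanese \cite{CasCat} related the symmetric determinantal equations of a nodal surface to its even and half-even sets of nodes. For maximally nodal sextics, these sets were determined by Catanese, Cho and Kiermaier \cite{CCK} and by Kurz \cite{Kurz}. In \cite{CCK}, the half-even sets of $31$ nodes are used to write the equation as a symmetric determinant with diagonal degrees $(1,1,1,3)$. More recently, Cho obtained a determinant with linear entries.

\begin{theorem}[{\cite[Theorem~1.1]{Cho}}]\label{thm: main}
For every nodal sextic $X\subset\PP^3$ with $65$ nodes there are a coherent sheaf $\cF$ on $X$, a symmetric $6\times6$ matrix $A$ of linear forms, and an exact sequence
\begin{equation}\label{eq: main}
0\to\cO_{\PP^3}(-4)^{\oplus6}\xrightarrow{\ A\ }\cO_{\PP^3}(-3)^{\oplus6}\to\cF\to0 .
\end{equation}
The support of $\cF$ is $X$, and $\det A=0$ is an equation of $X$.
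\end{theorem}

The purpose of this article is to give a simpler proof. The classification just mentioned shows that a maximally nodal sextic has a half-even set of $35$ nodes (see Section~\ref{sec: code}). It is therefore enough to prove the following stronger statement, in which the total number of nodes plays no role.

\begin{theorem}\label{thm: 35}
Let $X\subset\PP^3$ be any nodal sextic, and let $\cN$ be any half-even set of $35$ nodes on $X$. Then the sheaf $\cF$ associated with $\cN$ has a resolution \eqref{eq: main} with $A$ symmetric, and $\det A=0$ is an equation of $X$.
\end{theorem}

It is known from \cite{CCK} that the issue is to prove $H^0(\cF(2))=0$; see \cite[Proposition~4.1]{Cho}. Cho supposes that this group is nonzero. Using Endra\ss's theory of contact surfaces \cite{Endrass} and the list of possible resolutions of $\cF$ on a general plane, he deduces that the restriction of sections of $\cF(3)$ to a plane is never surjective. He then contradicts this for one particular $\cN$: he builds six sections from a table of the $26$ half-even sets of $15$ nodes, and checks at individual nodes that their restrictions are independent.

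We keep from \cite[Section~4]{Cho} the idea of restricting to a plane and multiplying by linear forms, but need none of the other ingredients above. Two observations replace them. First, the Kawamata--Viehweg theorem for $\QQ$-divisors gives $H^1(\cF(3))=0$ at once. Second, multiplication by a linear form is a skew-symmetric map between the dual spaces $H^1(\cF(1))$ and $H^1(\cF(2))$, so it is zero when they have dimension one. The proof of Theorem~\ref{thm: 35} is given in full and relies only on textbook results.

\begin{remark}
The sequence \eqref{eq: main} says that $\cF(3)$ is an Ulrich sheaf of rank one in the sense of \cite{ES}. Thus every half-even set of $35$ nodes on a nodal sextic provides such a sheaf.
\end{remark}

\section{Half-even sets on sextic surfaces}\label{sec: half-even}

Let $X=(F=0)\subset\PP^3$ be a nodal sextic with minimal resolution $\pi\colon\tilde X\to X$, and let $H$ be the pullback of the hyperplane class. Since nodes are rational double points, $K_{\tilde X}\sim2H$ and $\chi(\cO_{\tilde X})=11$. We write $E_P$ for the exceptional curve over a node $P$. These are disjoint smooth rational curves with $E_P^2=-2$ and $H\cdot E_P=0$.

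\subsection{Duality and vanishing}

\begin{definition}
Let $\cN\subset\Sing X$ and $E=\sum_{P\in\cN}E_P$. The set $\cN$ is \emph{half-even} if $H+E\sim2L$ for some divisor $L$ on $\tilde X$. Its \emph{associated sheaf} is $\cF=\pi_*\cO_{\tilde X}(-L)$.
\end{definition}

Fix a half-even set $\cN$ and put $\cL_m=\cO_{\tilde X}(mH-L)$. This line bundle has degree $1$ on $E_P$ for $P\in\cN$, and degree $0$ on the other exceptional curves. Hence $R^1\pi_*\cL_m=0$, and we identify
\[
H^p(\cF(m))=H^p(\tilde X,\cL_m).
\]
As $mH-L\equiv(m-\frac12)H-\frac12E$, the Riemann--Roch formula gives
\begin{equation}\label{eq: RR}
\chi(\cF(m))=11+3\bigl(m-\tfrac12\bigr)\bigl(m-\tfrac52\bigr)-\frac{|\cN|}{4}
=3(m-1)(m-2)+\frac{35-|\cN|}{4}.
\end{equation}
Let $e$ be a section of $\cO_{\tilde X}(2L-H)$ with divisor $E$. It defines products
\[
\cL_m\otimes\cL_n\to\cO_{\tilde X}((m+n-1)H),\qquad s\otimes t\mapsto est .
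\]

The duality in the next lemma is standard. Its skew-symmetry also underlies the choice of a Lagrangian subspace in the construction of Casnati and Catanese; see \cite{CasCat} and \cite[Section~2]{CatTon}.

\begin{lemma}\label{lem: surface}
The sheaf $\cF$ has the following properties.
\begin{enumerate}
\item For all $p$ and $m$, the pairing
\[
H^p(\cF(m))\times H^{2-p}(\cF(3-m))\to H^2(\tilde X,K_{\tilde X})\simeq\CC,\qquad
\langle\xi,\eta\rangle=e\,(\xi\cup\eta),
\]
is perfect.
\item $\langle\xi,u\xi\rangle=0$ for every $\xi\in H^1(\cF(1))$ and every linear form $u$.
\item $H^1(\cF(m))=H^2(\cF(m))=0$ for $m\geq3$, and $H^1(\cF(m))=0$ for $m\leq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cokernel of $e\colon\cL_n\to\cL_n(E)$ is $\bigoplus_{P\in\cN}\cO_{E_P}(-1)$, which has no cohomology. So multiplication by $e$ gives isomorphisms
\begin{equation}\label{eq: add E}
H^q(\cF(n))\simeq H^q(\tilde X,\cL_n(E))=H^q\bigl(\tilde X,K_{\tilde X}+(n-3)H+L\bigr).
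\end{equation}
For $n=3-m$ and $q=2-p$, the last group is the Serre dual of $H^p(\tilde X,\cL_m)$. This proves (1).

The cup product is anticommutative on classes of degree one, and the exchange of factors is the identity of $\cL_1\otimes\cL_1$ because $\cL_1$ is a line bundle. Hence $\xi\cup\xi=0$, and $\langle\xi,u\xi\rangle=eu\,(\xi\cup\xi)=0$. This proves (2).

For (3), recall the Kawamata--Viehweg theorem \cite[Theorem~9.1.18]{Laz}. Let $D$ be an integral divisor on a smooth complex projective variety. Suppose that $D\equiv B+\Delta$, where $B$ is a nef and big $\QQ$-divisor, and $\Delta$ is a $\QQ$-divisor with simple normal crossing support and coefficients in $[0,1)$. Then $H^q(K+D)=0$ for $q>0$. For $m\geq3$ this applies to
\[
(m-3)H+L\equiv\bigl(m-\tfrac52\bigr)H+\tfrac12E ,
\]
so \eqref{eq: add E} gives the first assertion of (3). The second follows from it by (1).
\end{proof}

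\subsection{Theta characteristics on plane sections}

Let $C$ be a smooth plane section of $X$ that avoids the nodes, regarded also as a curve on $\tilde X$. It is disjoint from $E$, so the line bundle $\theta=\cL_2|_C$ satisfies $\theta^{\otimes2}\simeq\cO_C(3)\simeq\omega_C$. We need the following variant of the base point free pencil trick.

\begin{lemma}\label{lem: curve}
Suppose that $H^0(\theta(-1))=0$, and let $s,t\in H^0(\theta)$ be linearly independent. Then every section of $\theta(1)$ has the form $us+vt$ with linear forms $u$ and $v$.
\end{lemma}

\begin{proof}
We work with forms on the plane of $C$. The curve has genus $10$ and $\deg\theta(1)=15$, so $h^0(\theta(1))=6+h^0(\theta(-1))=6$. The pairs $(u,v)$ also form a space of dimension $6$. It thus suffices to show that $(u,v)\mapsto us+vt$ is injective.

Suppose that $us+vt=0$ with $(u,v)\neq(0,0)$. Then $u$ and $v$ are linearly independent, because $s$ and $t$ are. The sections $s^2$ and $t^2$ of $\cO_C(3)$ are restrictions of cubic forms $f$ and $g$. The quintic $u^2f-v^2g$ vanishes on the sextic $C$, so it is the zero polynomial. Therefore $f=v^2w$ for some linear form $w$. The nonzero rational section $s/v$ of $\theta(-1)$ has square $w|_C$, so it has no poles. This contradicts $H^0(\theta(-1))=0$.
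\end{proof}

\section{The extended code of a sextic with 65 nodes}\label{sec: code}

The \emph{extended code} of $X$ is the kernel of the map
\[
\FF_2\oplus\FF_2^{\Sing X}\to\Pic\tilde X/2\Pic\tilde X,\qquad
\bigl(c_0,(c_P)\bigr)\mapsto c_0H+\sum_Pc_PE_P .
\]
Its words with $c_0=1$ correspond to the half-even sets, a set $\cN$ giving a word of weight $|\cN|+1$. The following result of a computer-assisted classification is also the starting point of \cite{Cho}.

\begin{theorem}[{\cite{CCK}, \cite[Section~3]{Kurz}}]\label{thm: code}
All nodal sextics with $65$ nodes have isomorphic extended codes. The half-even sets on such a surface are distributed as follows.
\[
\begin{array}{c|c|c|c|c|c|c}
|\cN| & 15&27&31&35&39&43\\ \hline
\textup{number of sets} & 26&650&1690&1300&300&130
\end{array}
\]
\end{theorem}

We use only the fact that the cardinality $35$ occurs. For instance, it is realized by the sum of the first and third rows of the generator matrix of the extended code in \cite[Section~3]{Kurz}.

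\section{Proof of Theorems~\ref{thm: main} and~\ref{thm: 35}}

In this section $\cN$ is a half-even set of $35$ nodes on a nodal sextic $X$, and the notation is that of Section~\ref{sec: half-even}. Formula \eqref{eq: RR} becomes
\begin{equation}\label{eq: RR35}
\chi(\cF(m))=3(m-1)(m-2).
\end{equation}

\begin{proposition}\label{prop: vanishing}
We have $H^0(\cF(2))=0$, and $H^1(\cF(m))=0$ for all $m$.
\end{proposition}

\begin{proof}
By \eqref{eq: RR35} and Lemma~\ref{lem: surface}(3), $h^0(\cF(3))=6$. It follows that $H^0(\cF(1))=0$, since the multiples of a nonzero section by quadrics would span a space of dimension $10$. By duality $H^2(\cF(2))=0$. As $\chi(\cF(2))=0$, a second use of duality gives
\[
a:=h^0(\cF(2))=h^1(\cF(2))=h^1(\cF(1)).
\]
In view of Lemma~\ref{lem: surface}(3), it remains to show that $a=0$.

Let $\ell$ be the linear form defining the plane section $C$, and consider the sequences
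\[
0\to\cL_{m-1}\xrightarrow{\ \ell\ }\cL_m\to\theta(m-2)\to0 .
\]
For $m=1$ we get $H^0(\theta(-1))=0$, because $H^0(\cF(1))=H^1(\cF)=0$. For $m=2$ and $m=3$ we get exact sequences
\begin{gather*}
0\to H^0(\cF(2))\to H^0(\theta)\xrightarrow{\ \delta\ }H^1(\cF(1))\xrightarrow{\ \ell\ }H^1(\cF(2)),\\
H^0(\theta(1))\xrightarrow{\ \delta'\ }H^1(\cF(2))\to H^1(\cF(3))=0 .
\end{gather*}

Suppose that $a>0$. We claim that there are linearly independent $s,t\in H^0(\theta)$ such that $\delta(s)$ and $\delta(t)$ are annihilated by all linear forms. If $a\geq2$, take $s$ and $t$ in $\ker\delta\simeq H^0(\cF(2))$. If $a=1$, let $\xi$ span $H^1(\cF(1))$. Parts (1) and (2) of Lemma~\ref{lem: surface} give $u\xi=0$ for every linear form $u$. In particular $\ell\xi=0$, so $h^0(\theta)=2$, and any basis $s,t$ of $H^0(\theta)$ will do.

By Lemma~\ref{lem: curve}, every section of $\theta(1)$ has the form $us+vt$, where we may regard $u$ and $v$ as linear forms on $\PP^3$. Connecting maps commute with multiplication by forms, so
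\[
\delta'(us+vt)=u\,\delta(s)+v\,\delta(t)=0 .
\]
Thus the surjective map $\delta'$ is zero, which contradicts $h^1(\cF(2))=a>0$.
\end{proof}

The passage from this vanishing to a symmetric matrix is classical \cite{Cat,Beauville}. We include the argument, with a symmetrization step that goes back to Dixon \cite{Dixon}.

\begin{proof}[Proof of Theorem~\ref{thm: 35}]
Let $S=\CC[x_0,\dots,x_3]$ and $M=\bigoplus_mH^0(\cF(m))$. By Proposition~\ref{prop: vanishing} and duality, $M_m=0$ for $m\leq2$ and $H^1(\cF(2))=H^2(\cF(1))=0$. So $\cF$ is $3$-regular in the sense of Castelnuovo and Mumford, and $M$ is generated by a basis $s_1,\dots,s_6$ of $H^0(\cF(3))$. Since $H^1(\cF(m))=0$ for all $m$, the module $M$ has depth $3$, hence projective dimension $1$. As $M$ is a torsion module, its minimal resolution has the form
\[
0\to\bigoplus_{k=1}^6S(-3-d_k)\xrightarrow{\ A_0\ }S(-3)^{\oplus6}\xrightarrow{\,(s_1,\dots,s_6)\,}M\to0,\qquad d_k\geq1 .
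\]
Comparing the coefficient of $m^2$ in the Hilbert polynomial with \eqref{eq: RR35} gives $\sum d_k=6$, so every $d_k$ equals $1$. Thus $\det A_0$ is a nonzero sextic form. It vanishes on $X=\operatorname{Supp}\cF$, so it is a constant multiple of $F$.

Each product $es_is_j\in H^0(\tilde X,5H)$ is the pullback of a unique quintic form $Q_{ij}$, and the matrix $Q=(Q_{ij})$ is symmetric. The relation $(s_1,\dots,s_6)A_0=0$ shows that the entries of $QA_0$ vanish on $X$. They have degree $6$, so
\[
QA_0=F\cdot T
\]
for a constant matrix $T$. Let $c\in\CC^6$ be a row vector with $cT=0$. Then $cQ=0$, because $\det A_0\neq0$. Hence $e\bigl(\sum c_is_i\bigr)^2$, the pullback of $cQc^{\mathsf T}$, is zero, and so $c=0$. Therefore $T$ is invertible. The matrix of linear forms
\[
A=A_0T^{-1}=F\cdot Q^{-1}
\]
is symmetric and has the same image as $A_0$. Passing to sheaves gives \eqref{eq: main}.
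\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
By Theorem~\ref{thm: code}, $X$ has a half-even set of $35$ nodes. Apply Theorem~\ref{thm: 35} to it.
\end{proof}

\begin{example}
On the Barth sextic, as on any maximally nodal sextic, Theorem~\ref{thm: 35} applies to all $1300$ half-even sets of $35$ nodes. Each set $\cN$ is recovered from its matrix $A$ as the locus where $A$ has corank at least $2$; see \cite[Section~2]{CatTon}. The surface therefore has at least $1300$ pairwise inequivalent symmetric linear determinantal representations. For the Barth sextic, one of them is written out in \cite[Example~4.8]{Cho}.
\end{example}

\end{document}
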